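\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introflat}{Theorem \ref{thm:flat}}
\newtheorem*{introweights}{Theorem \ref{thm:weights}}
\newtheorem*{introconverse}{Theorem \ref{thm:converse}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
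\newcommand{\Den}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ax}[1]{\textnormal{\textbf{#1}}}
\DeclareMathOperator*{\colim}{colim}

\title{Exact Localizations of Bicategories:\\ Fractions up to Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the flat localizations of an arbitrary bicategory at arbitrary families of arrows and 2-cells. They are those for which the axioms for right fractions hold with denominators that are only required to acquire a section.
We also determine the weighted bilimits that every localization by fractions preserves.
For a bicategory with finite bilimits, it follows that a localization is exact if and only if it is a bicategory of fractions, and that it then has finite bilimits.
\end{abstract}

\section*{Introduction}
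Calculi of fractions and finite limits are tied together by three classical results, see \cite[\S I.3]{GZ67} and \cite{Ben89}. Let $\W$ be a family of arrows of a category $\mathbf C$.
\begin{enumerate}
\item[\ax{(A)}] If $\W$ satisfies right fractions, then $\mathbf C\to\mathbf C[\W^{-1}]$ preserves finite limits.
\item[\ax{(B)}] If in addition $\mathbf C$ has finite limits, then so does $\mathbf C[\W^{-1}]$.
\item[\ax{(C)}] Conversely, if $\mathbf C$ has finite limits and the localization functor preserves them, then the arrows that it inverts satisfy right fractions.
\end{enumerate}
Part of this picture is known for the bicategories of fractions of Pronk \cite{Pro96} (see also \cite{PS21}, and \cite{CKL23} for quasicategories):
\begin{enumerate}
\item Results \ax{(A)} and \ax{(B)} are proved for bipullbacks in \cite{Tom14} and \cite{JMMV17}. In the direction of \ax{(C)}, the axioms for fractions are derived in \cite{Vit10} from stability properties under bipullbacks.
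\item Bustillo Vazquez, Pronk and Szyld \cite{BPS21} prove \ax{(A)} in full: a localization by right fractions preserves finite weighted bilimits. They also define the localization of a bicategory at arrows and 2-cells simultaneously, but their exactness theorem concerns arrows only.
\item For bicategories that may lack bilimits, the appropriate form of exactness is \emph{flatness}, developed in \cite{DDS18} and \cite{DLO22}. A pseudo-functor is flat when its left Kan extension to presheaves preserves finite weighted bilimits. This implies exactness, and is equivalent to it when the domain has finite weighted bilimits.
\end{enumerate}

\begin{center}
\emph{We sharpen the exactness theorem of \cite{BPS21} at both ends: we find all the localizations that are flat, and all the weights whose bilimits they always preserve.}
\end{center}

Let $L\colon\B\to\D$ be the localization of a bicategory $\B$ at a family $\W_1$ of arrows and a family $\W_2$ of 2-cells. We assume nothing about $\B$, and no closure property of the two families. Call an arrow $u$ of $\B$ a \emph{cover} if $Lu$ has a section up to an invertible 2-cell.

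\begin{introflat}
$L$ is flat if and only if the following conditions hold for all $w\in\W_1$.
\begin{enumerate}[label=$\arabic*.$,start=0]
\item For each arrow $f$ with the same codomain as $w$, there are a cover $u$ and an arrow $h$ with $fu\cong wh$.
\item For each $\alpha\colon wf\Rightarrow wg$, there are a cover $u$ and $\beta\colon fu\Rightarrow gu$ with $w\beta=\alpha u$.
\item For parallel 2-cells with $w\alpha=w\beta$, there is a cover $u$ with $\alpha u=\beta u$.
\end{enumerate}
and, for each $\alpha\in\W_2$ and each arrow $h$ such that $\alpha h$ is defined, there is a cover $u$ with $\alpha hu$ invertible.
\end{introflat}

\noindent Conditions 0, 1 and 2 are the axioms for fractions of \cite{BPS21}, with ``$u\in\W_1$'' weakened to ``$u$ is a cover''. To our knowledge the theorem is new already for ordinary categories. Its nearest relative is the description of flat ring epimorphisms in \cite[Ch.~XI, \S2]{Ste75}, where elements that generate the unit ideal of the target play the role of covers. That description involves all the elements of the target, whereas the conditions above involve only the cells that are being inverted.

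The difficulty lies in the sufficiency. The conditions do not say that two covers have a common refinement, so there is at first no filtered diagram from which to build the hom-categories of $\D$. We replace such a diagram by the tree of strings of covers, and take germs along its dense subsets. This device is borrowed from the Diaconescu cover and the proof of Barr's theorem, see \cite[\S IX.9]{MM92}. Pronk's construction is not used.

Finite weights are not the only ones whose bilimits are preserved. The optimal class is the following.

\begin{introweights}
For a weight $K$, the following are equivalent: all localizations by right fractions preserve $K$-weighted bilimits; all flat localizations preserve them; $K$-weighted bilimits commute with filtered bicolimits in $\Cat$; $K$ is a retract of an iterated finite bicolimit of representables.
\end{introweights}

When $\B$ has enough bilimits, covers can be replaced by arrows that become equivalences. This gives \ax{(B)} and \ax{(C)} for bicategories.

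\begin{introconverse}
Suppose that $\B$ has finite weighted bilimits. Then $L$ preserves them if and only if the arrows inverted by $L$ satisfy right fractions and $L$ is the localization at these arrows. In this case $\D$ has finite weighted bilimits.
\end{introconverse}

\noindent One might hope that this holds for every $\B$, with flatness in place of exactness. We show that it does not. There is a flat localization of an ordinary category, with split idempotents, that is not given by any calculus of right fractions (Example \ref{ex:one}). There is also a flat localization of a 2-category that is not the localization at any family of arrows (Example \ref{ex:two}). Finally, flatness is undecidable for localizations of finite categories (Proposition \ref{prop:undecidable}). Hence no criterion for it can avoid some notion, like that of a cover, which cannot be checked by inspecting $\B$.

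\subsection*{Organization}
Section \ref{sec:prelim} collects what we need on localizations and filtered bicolimits, and Section \ref{sec:flat} recalls flatness in an elementary form. In Section \ref{sec:covers} we prove the Local Lifting Lemma \ref{lem:lifting} and deduce Theorem \ref{thm:flat}. Section \ref{sec:weights} is devoted to Theorem \ref{thm:weights}. Section \ref{sec:compare} contains the comparison with bicategories of fractions, the examples, and the undecidability result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[leftmargin=*]
\item As in \cite{BPS21}, $A\colon\B$ means that $A$ is an object of $\B$, and $[\B,\E]$ is the bicategory of pseudo-functors, pseudo-natural transformations and modifications. Apart from $\Cat$ and functor bicategories, our bicategories are small. This is no restriction after a change of universe.
\item Horizontal composition and whiskering are written by juxtaposition, and vertical composition by $\circ$. We use $\simeq$ for equivalences and $\cong$ for isomorphisms, in particular for invertible 2-cells.
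\item For $P\colon\B\to\Cat$ we write $f\cdot x$ for $Pf(x)$, and $\alpha\cdot x$ for the component of $P\alpha$ at $x$.
\item A \emph{weight} is a pseudo-functor $K\colon\C\to\Cat$. The $K$-weighted bilimit of $M\colon\C\to\Cat$ is $[\C,\Cat](K,M)$. A bicategory is \emph{finitely complete} if it has finite weighted bilimits, and a pseudo-functor is \emph{exact} if it preserves those that exist. Finite weighted bilimits can be constructed from finite products, inserters and equifiers, which we always take in the bicategorical sense (see \cite{Str80} and \cite[\S5.2]{BPS21}).
\item All our notions are invariant under biequivalence and pseudo-natural equivalence. We therefore compute in 2-categories, and take $\Cat$-valued pseudo-functors to be strict when convenient.
\end{enumerate}

\subsection{On localizations}
Let $\W=(\W_1,\W_2)$ consist of a family of arrows and a family of 2-cells of $\B$. A pseudo-functor \emph{inverts} $\W$ if it maps $\W_1$ to equivalences and $\W_2$ to invertible 2-cells. Following \cite[\S3]{BPS21}, $L\colon\B\to\D$ is a \emph{localization} at $\W$ if it inverts $\W$ and, for every $\E$, precomposition with $L$ is a biequivalence from $[\D,\E]$ to the full sub-bicategory of $[\B,\E]$ on the pseudo-functors that invert $\W$.

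\begin{lemma}[Existence]\label{lem:exists}
The localization exists. After replacing $\B$ by a biequivalent 2-category, it can be taken to be a 2-functor that is the identity on objects.
\end{lemma}
\begin{proof}
Replace $\B$ by its usual strictification, whose underlying category is free on a graph. Form $\D$ by freely adjoining an inverse to each 2-cell of $\W_2$ and, for each $w\in\W_1$, an arrow $w^*$ with an invertible unit and counit satisfying the triangle equations. The underlying category of $\D$ is again free. A pseudo-functor from such a 2-category to a 2-category is equivalent to a 2-functor \cite{Lac02}, so it suffices to check the universal property on 2-functors.

A 2-functor that inverts $\W$ extends to $\D$, by choosing adjoint inverses. A pseudo-natural transformation between the restrictions of two 2-functors on $\D$ extends uniquely: naturality for the unit and counit says precisely that its 2-cell at $w^*$ is the mate of the inverse of its 2-cell at $w$. Modifications are automatically compatible with these mates.
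\end{proof}

From now on $L\colon\B\to\D$ is a localization at $\W$, of the form given by Lemma \ref{lem:exists}. Its \emph{saturation} $\Wb$ is the family of arrows $u$ of $\B$ such that $Lu$ is an equivalence. For $A\colon\B$ we put
\[
R_A=\D(LA,L-)\colon\B\to\Cat,
\]
and we let $\eta\colon\B(A,-)\to R_A$ be given by $L$. Note that $R_A$ inverts $\W$. We will mostly use the universal property in the following form.

\begin{lemma}\label{lem:universal}
If $P\colon\B\to\Cat$ inverts $\W$, then precomposition with $\eta$ is an equivalence
\[
[\B,\Cat](R_A,P)\longrightarrow[\B,\Cat](\B(A,-),P)\simeq PA .
\]
\end{lemma}
\begin{proof}
We may suppose that $P=\bar PL$. Then $[\B,\Cat](R_A,P)\simeq[\D,\Cat](\D(LA,-),\bar P)\simeq\bar PLA$, and this equivalence is evaluation at $1_{LA}$.
\end{proof}

\subsection{On filtered bicolimits}
We recall from \cite[\S2.1]{BPS21} that a non-empty bicategory $\I$ is \emph{filtered} when it satisfies:
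\begin{enumerate}[align=left,leftmargin=*]
\item[\ax{0-Flt}] Any two objects have arrows to a common object.
\item[\ax{1-Flt}] For parallel arrows $f,g$, there are an arrow $a$ and a 2-cell $af\Rightarrow ag$.
\item[\ax{2-Flt}] For parallel 2-cells $\alpha,\beta$, there is an arrow $a$ with $a\alpha=a\beta$.
\end{enumerate}
The 2-cell in \ax{1-Flt} can then be chosen invertible. We quote two facts about the bicolimit of a pseudo-functor $H\colon\I\to\Cat$ on a filtered bicategory. The first is a reformulation of its explicit construction in \cite{DS06} and \cite[\S4.2]{BPS21}.

\begin{lemma}[Recognition of Filtered Bicolimits]\label{lem:recognition}
A pseudo-cocone on $H$ with apex $\mathbf E$, components $\lambda_i$ and structural isomorphisms $\lambda_a\colon\lambda_jHa\cong\lambda_i$ is a bicolimit if and only if:
\begin{enumerate}[label=$\arabic*.$,start=0]
\item every object of $\mathbf E$ is isomorphic to some $\lambda_ix$;
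\item for each $\varphi\colon\lambda_ix\to\lambda_iy$ there are $a\colon i\to j$ and $\psi\colon a\cdot x\to a\cdot y$ with $(\lambda_a)_y\circ\lambda_j\psi=\varphi\circ(\lambda_a)_x$;
\item if $\psi,\psi'\colon x\to y$ satisfy $\lambda_i\psi=\lambda_i\psi'$, then $a\cdot\psi=a\cdot\psi'$ for some $a\colon i\to j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the construction cited, the objects are pairs $(i,x)$ with $x\colon Hi$. An arrow $(i,x)\to(i,y)$ is represented by $a,b\colon i\to j$ and an arrow $a\cdot x\to b\cdot y$. By \ax{1-Flt} we may take $a=b$, and by \ax{2-Flt} the two invertible 2-cells in a homotopy between such representatives may be taken to be equal. Thus the universal cocone satisfies 0, 1 and 2. Conversely, any two objects, and any two parallel arrows, of the bicolimit come from a single $Hi$. So 0, 1 and 2 make the comparison functor to $\mathbf E$ essentially surjective, full and faithful.
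\end{proof}

\begin{theorem}[{\cite{DDS16}, \cite[\S5.2]{BPS21}}]\label{thm:commute}
In $\Cat$, bicolimits indexed by a filtered bicategory commute with finite weighted bilimits.\qed
\end{theorem}

\section{Flat Pseudo-functors}\label{sec:flat}
The material in this section is essentially contained in \cite{DDS18} and \cite{DLO22}. We include proofs because we need it in a particular elementary form.

For $P\colon\B\to\Cat$ and $G\colon\B^\op\to\Cat$, write $G\otimes P$ for the $G$-weighted bicolimit of $P$. Then $-\otimes P$ is the left Kan extension of $P$ along the Yoneda embedding $y$.

\begin{definition}[Flatness]
$P\colon\B\to\Cat$ is \emph{flat} if $-\otimes P$ is exact. A pseudo-functor $L\colon\B\to\D$ is \emph{flat} if $\D(D,L-)$ is flat for every $D\colon\D$. Since bilimits of presheaves are pointwise, this says that the left Kan extension $[\B^\op,\Cat]\to[\D^\op,\Cat]$ along $L$ is exact.
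\end{definition}

An \emph{element} of $P$ is a pair $(X,x)$ with $x\colon PX$. A \emph{refinement} of $(X,x)$ is a triple $(u,z,\iota)$ with $u\colon Z\to X$, $z\colon PZ$ and $\iota\colon u\cdot z\cong x$. Refinements can be composed. Consider the following axioms.
\begin{enumerate}[align=left,leftmargin=*]
\item[\ax{0-El}] For any finite, possibly empty, family of elements $(Y_k,y_k)$, there are an element $(X,x)$ and arrows $f_k\colon X\to Y_k$ with $f_k\cdot x\cong y_k$.
\item[\ax{1-El}] For an element $(X,x)$, arrows $f,g\colon X\to Y$ and $\varphi\colon f\cdot x\to g\cdot x$, there are a refinement $(u,z,\iota)$ and a 2-cell $\alpha\colon fu\Rightarrow gu$ with $(g\cdot\iota)\circ(\alpha\cdot z)=\varphi\circ(f\cdot\iota)$.
\item[\ax{2-El}] For an element $(X,x)$ and $\alpha,\beta\colon f\Rightarrow g\colon X\to Y$ with $\alpha\cdot x=\beta\cdot x$, there is a refinement $(u,z,\iota)$ with $\alpha u=\beta u$.
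\end{enumerate}

\begin{proposition}[Flatness via Elements]\label{prop:flat}
The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $P$ is flat;
\item $P$ satisfies \ax{0-El}, \ax{1-El} and \ax{2-El};
\item $P$ is a filtered bicolimit of representables.
\end{enumerate}
They imply that $P$ is exact, and the converse holds when $\B$ is finitely complete.
\end{proposition}
\begin{proof}
$(i)\Rightarrow(ii)$. Let $G$ be, respectively, the product of the presheaves $yY_k$, the inserter of $yf$ and $yg$, or the equifier of $y\alpha$ and $y\beta$. The hypothesis of the axiom is an object of the corresponding bilimit of categories, which is $G\otimes P$ by flatness. A bicolimit cocone in $\Cat$ is jointly essentially surjective. Hence this object is isomorphic to the image of some $z\colon PZ$ under an arrow $yZ\to G$, and this is the conclusion of the axiom. If $\B$ is finitely complete and $P$ is exact, the same argument applies with $Z$ the bilimit in $\B$.

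$(ii)\Rightarrow(iii)$. Let $\E$ have the elements of $P$ as objects and the refinements $(u,\iota)\colon(Z,z)\to(X,x)$ as arrows. A 2-cell $(u,\iota)\Rightarrow(u',\iota')$ is a 2-cell $\alpha\colon u\Rightarrow u'$ with $\iota'\circ(\alpha\cdot z)=\iota$. Then $\E^\op$ is filtered. Indeed, \ax{0-El} gives non-emptiness and \ax{0-Flt}. For parallel arrows $(f,\iota_f)$ and $(g,\iota_g)$, axiom \ax{1-El} applied to $\iota_g^{-1}\circ\iota_f$ gives \ax{1-Flt}. Finally \ax{2-El} gives \ax{2-Flt}.

The functors $\B(X,Y)\to PY$, $f\mapsto f\cdot x$, form a pseudo-cocone indexed by $\E^\op$, naturally in $Y$. It satisfies condition 0 of Lemma \ref{lem:recognition} trivially, and conditions 1 and 2 are \ax{1-El} and \ax{2-El}.

$(iii)\Rightarrow(i)$. If $P\simeq\colim_i\B(X_i,-)$, then $G\otimes P\simeq\colim_iG X_i$. By Theorem \ref{thm:commute}, both $-\otimes P$ and $P$ are exact.
\end{proof}

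\begin{lemma}\label{lem:invertible}
If $P$ is flat and $\alpha\cdot x$ is invertible, then $(X,x)$ has a refinement $(u,z,\iota)$ with $\alpha u$ invertible.
\end{lemma}
\begin{proof}
Apply \ax{1-El} to $(\alpha\cdot x)^{-1}$. This gives a refinement $(u,z,\iota)$ and a 2-cell $\beta$ such that $\beta\cdot z$ is inverse to $(\alpha u)\cdot z$. Now apply \ax{2-El} twice, to equate $\beta\circ\alpha u$ and $\alpha u\circ\beta$ with identities.
\end{proof}

\section{Fractions up to Covers}\label{sec:covers}

\subsection{The relative axioms}
The axioms for fractions ask a single family to play two roles: it is inverted, and it supplies the denominators. We separate them. By a \emph{family of denominators} we mean a family $\Den$ of arrows of $\B$ that contains the identities and is closed under composition and under invertible 2-cells.

\begin{definition}[Relative Fractions]\label{def:relative}
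$\W$ satisfies \emph{fractions relative to} $\Den$ if the following hold for every $w\colon B\to C$ in $\W_1$ and every object $A$.
\begin{enumerate}[align=left,leftmargin=*]
\item[\ax{0-Frc}$(\Den)$] For $f\colon A\to C$, there are $u\colon X\to A$ in $\Den$ and $h\colon X\to B$ with $fu\cong wh$.
\item[\ax{1-Frc}$(\Den)$] For $f,g\colon A\to B$ and $\alpha\colon wf\Rightarrow wg$, there are $u\colon X\to A$ in $\Den$ and $\beta\colon fu\Rightarrow gu$ with $w\beta=\alpha u$.
\item[\ax{2-Frc}$(\Den)$] For $\alpha,\beta\colon f\Rightarrow g\colon A\to B$ with $w\alpha=w\beta$, there is $u\colon X\to A$ in $\Den$ with $\alpha u=\beta u$.
\end{enumerate}
In addition, we require for every $\alpha\colon f\Rightarrow g\colon B\to C$ in $\W_2$:
\begin{enumerate}[align=left,leftmargin=*]
\item[\ax{Inv}$(\Den)$] For $h\colon A\to B$, there is $u\colon X\to A$ in $\Den$ such that $\alpha hu$ is invertible.
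\end{enumerate}
\end{definition}

\begin{remark}\label{rem:pronk}
By \cite[\S3.1]{BPS21}, a family $\mathcal V$ of arrows satisfies right fractions in the sense of \cite{Pro96} if and only if it is a family of denominators, contains the equivalences, and $(\mathcal V,\emptyset)$ satisfies fractions relative to $\mathcal V$. We call a localization at such a family a \emph{localization by right fractions}.
\end{remark}

\begin{definition}[Cover]
An arrow $u\colon X\to A$ of $\B$ is a \emph{cover} if there is $s\colon LA\to LX$ with $(Lu)s\cong1_{LA}$. Equivalently, $u$ is part of a refinement of the element $(A,1_{LA})$ of $R_A$.
\end{definition}

The covers form a family of denominators, which contains $\Wb$ and the split epimorphisms of $\B$.

\subsection{Lifting cells from the localization}
The next lemma holds for any family of denominators, whether or not it consists of covers.

\begin{lemma}[Local Lifting Lemma]\label{lem:lifting}
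If $\W$ satisfies fractions relative to $\Den$, then the following hold for all $A,Y\colon\B$.
\begin{enumerate}[align=left,leftmargin=*]
\item[\ax{0-Lft}] For $\varphi\colon LA\to LY$, there are $u\colon X\to A$ in $\Den$ and $f\colon X\to Y$ with $Lf\cong\varphi\,Lu$.
\item[\ax{1-Lft}] For $f,g\colon A\to Y$ and $\xi\colon Lf\Rightarrow Lg$, there are $u\colon X\to A$ in $\Den$ and $\alpha\colon fu\Rightarrow gu$ with $L\alpha=\xi\,Lu$.
\item[\ax{2-Lft}] For $\alpha,\beta\colon f\Rightarrow g\colon A\to Y$ with $L\alpha=L\beta$, there is $u\colon X\to A$ in $\Den$ with $\alpha u=\beta u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We fix $A$. We will build, out of the hom-categories of $\B$, a 2-functor $F$ that inverts $\W$, and then compare it with $R_A$ using Lemma \ref{lem:universal}.

\smallskip\noindent{\bf Germs on the tree of strings.}
Let $T$ be the set of finite strings
\[
t=\bigl(A=X_0\xleftarrow{u_1}X_1\xleftarrow{u_2}\cdots\xleftarrow{u_n}X_n\bigr),\qquad n\ge0,
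\]
of arrows of $\Den$. Put $X_t=X_n$ and $u_t=u_1\cdots u_n\in\Den$. When $t'$ extends $t$, let $u_{t,t'}\colon X_{t'}\to X_t$ be the composite of the added arrows. Call $U\subseteq T$ \emph{dense} if it is closed under extension and every string has an extension in $U$. Dense sets are non-empty, $T$ is dense, and the intersection of two dense sets is dense.

Let $M\colon\B^\op\to\Cat$ be a 2-functor and let $U$ be dense. Let $M(U)$ be the category whose objects are the families $(x_t\colon MX_t)_{t\in U}$ with $x_{t'}=M(u_{t,t'})(x_t)$ whenever $t'$ extends $t$, and whose arrows are the families of arrows subject to the same condition. The initial segments of a string form a finite chain, so each $t\in U$ extends exactly one minimal element of $U$. Therefore
\begin{equation}\label{eq:product}
M(U)\cong\prod_{t\text{ minimal in }U}MX_t .
\end{equation}
Let $M^\sharp$ be the strict directed colimit of the categories $M(U)$ along restriction. Its objects and arrows are compatible families on a dense set, two families being identified when they agree on a dense set. The construction is 2-functorial in $M$, so we have 2-functors $F,G\colon\B\to\Cat$ given by
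\[
FY=\B(-,Y)^\sharp,\qquad GY=\D(L-,LY)^\sharp .
\]
Since $G$ factors through $L$, it inverts $\W$.

\smallskip\noindent{\bf $F$ inverts $\W$.}
We use the following observation four times. Suppose that a property of the strings in a dense set $U$ is inherited by extensions, and that each $t\in U$ can be extended by one arrow so that it holds. Then the set $V\subseteq U$ on which it holds is dense.

Let $w\colon B\to C$ be in $\W_1$. In each case below, we first restrict to a dense set $U$ on which the given families are defined and the given equations hold. The axioms are applied at the object $X_t$.
\begin{itemize}
\item Let $(\alpha_t)$ and $(\beta_t)$ be parallel arrows of $FB$ with $w\alpha_t=w\beta_t$. By \ax{2-Frc}$(\Den)$, we have $\alpha_t=\beta_t$ on a dense set. So $Fw$ is faithful.
\item Let $(f_t),(g_t)\colon FB$, and let $(\alpha_t)\colon(wf_t)\to(wg_t)$. By \ax{1-Frc}$(\Den)$, the set $V$ of those $t$ for which $\alpha_t=w\beta$ for some $\beta\colon f_t\Rightarrow g_t$ is dense. Choose such a $\beta$ at each minimal element of $V$. By \eqref{eq:product}, these choices form an arrow $(f_t)\to(g_t)$ that $Fw$ maps to $(\alpha_t)$. So $Fw$ is full.
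\item Let $(f_t)\colon FC$. By \ax{0-Frc}$(\Den)$, the set $V$ of those $t$ for which $f_t\cong wh$ for some $h$ is dense. Choose $h$ and the isomorphism at each minimal element of $V$, and use \eqref{eq:product} again. So $Fw$ is essentially surjective.
\end{itemize}
Finally, let $\alpha\in\W_2$. The component of $F\alpha$ at an object $(h_t)$ is $(\alpha h_t)$, and by \ax{Inv}$(\Den)$ the 2-cell $\alpha h_t$ is invertible on a dense set. So $F\alpha$ is invertible.

\smallskip\noindent{\bf Comparison with $R_A$.}
We have a commutative square of 2-natural transformations
\[
\begin{tikzcd}
\B(A,-)\arrow[r,"j"]\arrow[d,"\eta"'] & F\arrow[d,"\ell"]\\
R_A\arrow[r,"d"']\arrow[ur,dashed,"\rho"] & G
\end{tikzcd}
\qquad
j(f)=(fu_t),\quad d(\varphi)=(\varphi\,Lu_t),\quad \ell(f_t)=(Lf_t).
\]
Lemma \ref{lem:universal} for $F$ gives a pseudo-natural transformation $\rho$ and an invertible modification $\kappa\colon\rho\eta\cong j$. Then $\ell\kappa\colon\ell\rho\eta\cong d\eta$. Lemma \ref{lem:universal} for $G$ gives an invertible modification $\sigma\colon\ell\rho\cong d$ with $\sigma\eta=\ell\kappa$. We now work with the components at $Y$.

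Given $\varphi$, represent $\sigma_\varphi\colon\ell\rho(\varphi)\cong d(\varphi)$ by an isomorphism on a dense set, and pick a string $t$ in this set. We get $L(\rho(\varphi)_t)\cong\varphi\,Lu_t$, which is \ax{0-Lft}.

Given $\xi\colon\eta f\to\eta g$, put $\alpha=\kappa_g\circ\rho(\xi)\circ\kappa_f^{-1}\colon jf\to jg$. Then
\[
\ell(\alpha)=\sigma_{\eta g}\circ\ell\rho(\xi)\circ\sigma_{\eta f}^{-1}=d(\xi).
\]
So for all $t$ in some dense set we have $\alpha_t\colon fu_t\Rightarrow gu_t$ and $L\alpha_t=\xi\,Lu_t$. This is \ax{1-Lft}.

If $\eta\alpha=\eta\beta$, then $j\alpha=j\beta$ by naturality of $\kappa$. So $\alpha u_t=\beta u_t$ on a dense set, which is \ax{2-Lft}.
\end{proof}

\subsection{On the flatness of a localization}

\begin{theorem}[Flat Localizations]\label{thm:flat}
Let $L\colon\B\to\D$ be the localization of any bicategory at any $\W=(\W_1,\W_2)$. The following are equivalent:
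\begin{enumerate}[label=$(\roman*)$]
\item $L$ is flat;
\item $\W$ satisfies fractions relative to the covers;
\item \ax{0-Lft}, \ax{1-Lft} and \ax{2-Lft} hold, with $\Den$ the family of covers.
\end{enumerate}
In this case $(\Wb,\W_2)$ also satisfies fractions relative to the covers.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$. We prove the stronger final assertion. Let $w\colon B\to C$ be in $\Wb$. We apply the axioms \ax{El} to $R_A$, recalling that any refinement of $(A,1_{LA})$, and hence any further refinement of it, gives a cover of $A$.

For \ax{2-Frc}, the equation $w\alpha=w\beta$ gives $L\alpha=L\beta$, and we apply \ax{2-El} at $(A,1_{LA})$. For \ax{Inv}, the 2-cell $L(\alpha h)$ is invertible, and we apply Lemma \ref{lem:invertible} at $(A,1_{LA})$.

For \ax{1-Frc}, let $\varphi\colon Lf\Rightarrow Lg$ be the 2-cell with $(Lw)\varphi=L\alpha$. By \ax{1-El} there are a refinement $(u,s,\iota)$ of $(A,1_{LA})$ and $\beta\colon fu\Rightarrow gu$ with
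\[
(g\cdot\iota)\circ(\beta\cdot s)=\varphi\circ(f\cdot\iota)=(g\cdot\iota)\circ(\varphi\,(Lu)s),
\]
where the second equality is the interchange law. Hence $\beta\cdot s=\varphi\,(Lu)s$, and so $(w\beta)\cdot s=(\alpha u)\cdot s$. By \ax{2-El}, a further refinement $v$ gives $w\beta v=\alpha uv$.

For \ax{0-Frc}, choose $\varphi\colon LA\to LB$ with $(Lw)\varphi\cong Lf$. By \ax{0-El} there are an element $(X,s)$ and arrows $u\colon X\to A$, $h\colon X\to B$ with $u\cdot s\cong1_{LA}$ and $h\cdot s\cong\varphi$. Then $(fu)\cdot s\cong(wh)\cdot s$. By \ax{1-El} and Lemma \ref{lem:invertible}, there is a refinement $v$ of $(X,s)$ with $fuv\cong whv$, and $uv$ is a cover.

$(ii)\Rightarrow(iii)$. This is Lemma \ref{lem:lifting}.

$(iii)\Rightarrow(i)$. Every object of $\D$ is of the form $LA$, so we must verify the axioms \ax{El} for $R_A$. Let finitely many $\varphi_k\colon LA\to LY_k$ be given. Applying \ax{0-Lft} to them one after another, we obtain a single cover $u\colon X\to A$ and arrows $f_k$ with $Lf_k\cong\varphi_k\,Lu$. (For the empty family take $u=1_A$.) If $s$ is a section of $Lu$, then $f_k\cdot s\cong\varphi_k$. This is \ax{0-El}.

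Now let $(X,x)$ be an element of $R_A$. By \ax{0-Lft} there is a triple
\[
u\colon Z\to A\text{ a cover},\qquad h\colon Z\to X,\qquad\theta\colon Lh\cong x\,Lu .
\]
For any cover $v$ of $Z$, we may replace it by $(uv,hv,\theta\,Lv)$. Any such triple, together with a choice of $\varepsilon\colon(Lu)s\cong1_{LA}$, gives a refinement $(h,s,\iota)$ of $(X,x)$, with $\iota=x\varepsilon\circ\theta s$.

Let $\varphi\colon f\cdot x\to g\cdot x$. Apply \ax{1-Lft} to
\[
((Lg)\theta)^{-1}\circ(\varphi\,Lu)\circ((Lf)\theta)\colon L(fh)\Rightarrow L(gh).
\]
After replacing the triple as above, we may suppose that this 2-cell is $L\alpha$ for some $\alpha\colon fh\Rightarrow gh$. Then, by interchange,
\[
(g\cdot\iota)\circ(\alpha\cdot s)=((Lg)x\varepsilon)\circ(\varphi\,(Lu)s)\circ((Lf)\theta s)=\varphi\circ(f\cdot\iota).
\]
This is \ax{1-El}. Finally, suppose that $\alpha\cdot x=\beta\cdot x$. Whiskering with $Lu$ and using $\theta$ gives $L(\alpha h)=L(\beta h)$. By \ax{2-Lft}, after replacing the triple we have $\alpha h=\beta h$. This is \ax{2-El}.
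\end{proof}

Since arrows that are inverted are covers, Remark \ref{rem:pronk} gives:

\begin{corollary}\label{coro:fractionsflat}
Every localization by right fractions is flat.\qed
\end{corollary}

\begin{remark}[Hom-categories]
When $L$ is flat, the proof of Proposition \ref{prop:flat} exhibits $\D(LA,LY)$ as a filtered bicolimit of the categories $\B(X,Y)$, indexed by the pairs $(X,s\colon LA\to LX)$. In particular, every arrow $LA\to LY$ is isomorphic to $(Lf)s$, where $s$ can be taken to be a section of $Lu$ for a cover $u$. So the hom-categories remain filtered bicolimits, as they are for bicategories of fractions \cite[\S5.1]{BPS21}.
\end{remark}

\begin{remark}[Ordinary Categories]
With sets in place of categories, the same proof shows that a functor $\mathbf C\to\mathbf C[\W^{-1}]$ is flat if and only if the Ore and cancellation conditions for the arrows of $\W$ can be met by arrows that become split epimorphisms in $\mathbf C[\W^{-1}]$.
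\end{remark}

\section{The Bilimits that are Preserved}\label{sec:weights}
Call a weight $K\colon\C\to\Cat$ \emph{finitely presented} if it lies in the closure of the representables under finite weighted bicolimits in $[\C,\Cat]$. We say that $K$ is a \emph{retract} of $K'$ if $1_K$ is isomorphic to a composite $K\to K'\to K$. The equivalence of $(iii)$ and $(iv)$ below is the bicategorical form of a standard fact (compare \cite{Kel82} and \cite{DLO22}). The point of the theorem is that $(i)$ and $(ii)$ single out the same class.

\begin{theorem}[Optimal Class of Weights]\label{thm:weights}
For a weight $K\colon\C\to\Cat$, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item every localization by right fractions preserves the $K$-weighted bilimits that exist in its domain;
\item every flat localization preserves the $K$-weighted bilimits that exist in its domain;
\item $[\C,\Cat](K,-)$ preserves filtered bicolimits;
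\item $K$ is a retract of a finitely presented weight.
\end{enumerate}
\end{theorem}
\begin{proof}
$(iv)\Rightarrow(iii)$. Representable weights satisfy $(iii)$. This property passes to retracts and, by Theorem \ref{thm:commute}, to finite weighted bicolimits.

$(iii)\Rightarrow(iv)$. The finitely presented weights form an essentially small 2-category $\mathcal F$. The 2-category $\mathcal F^\op$ is finitely complete, and $[\C,\Cat](-,K)$ is exact on it. By Proposition \ref{prop:flat}, this 2-functor is a filtered bicolimit of 2-functors $\mathcal F(-,K_i)$. Restricting to representable weights gives $K\simeq\colim_iK_i$. By $(iii)$, $1_K$ factors up to isomorphism through some $K_i$.

$(iii)\Rightarrow(ii)$. Each $\D(D,L-)$ is a filtered bicolimit of representables. Representables preserve bilimits, so by $(iii)$ each $\D(D,L-)$ preserves $K$-weighted bilimits. Therefore so does $L$.

$(ii)\Rightarrow(i)$. This follows from Corollary \ref{coro:fractionsflat}.

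$(i)\Rightarrow(iii)$. Let $H\colon\I\to[\C,\Cat]$ be a filtered diagram. By strictifying $\I$, we may suppose that $H$ is a 2-functor. We construct a calculus of fractions that detects its bicolimit.

\smallskip\noindent{\bf The 2-category $\B$.}
Let $\mathcal K$ be the full sub-2-category of $[\C,\Cat]^\op$ on $K$ and the representables, and let $Y\colon\C\to\mathcal K$ be given by $Yc=\C(c,-)$. Let $\B$ be the disjoint union of $\I^\op$ and $\mathcal K$, with the additional hom-categories
\[
\B(i,N)=[\C,\Cat](N,Hi),\qquad\B(N,i)=\emptyset\qquad(i\colon\I,\ N\colon\mathcal K),
\]
and with composition induced by $H$. For every object $Z$ of $\B$, the restriction of $\B(Z,-)$ to $\mathcal K$ has the form $[\C,\Cat](-,M)$, with $M=Z$ or $M=HZ$. The Yoneda equivalence $K\simeq\B(K,Y-)$ therefore exhibits the object $K$ as the $K$-weighted bilimit of $Y$ in $\B$.

Let $\W_1$ consist of all the arrows of $\I^\op$ and the equivalences of $\mathcal K$, and let $\W_2=\emptyset$. Then $\W_1$ satisfies right fractions. The closure properties are clear, and the three axioms are trivial for an equivalence $w$. When $w$ is in $\I^\op$, all the data in the axioms lie in $\I^\op$, and the family of all arrows of a cofiltered bicategory satisfies right fractions \cite[\S3.3]{BPS21}. Let $L\colon\B\to\D$ be the localization.

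\smallskip\noindent{\bf Computation of $R_i$.}
Put $P=\colim_{i\colon\I}\B(i,-)$ and $Q=\colim_{i\colon\I}R_i$. For $j\colon\I$ we have $Pj=\colim_i\I(j,i)$, which is equivalent to the terminal category by Lemma \ref{lem:recognition}, \ax{1-Flt} and \ax{2-Flt}. So $P$ inverts $\W$, and so does $Q$. By Lemma \ref{lem:universal}, the canonical arrow $P\to Q$ induces an equivalence
\[
[\B,\Cat](Q,M)\to[\B,\Cat](P,M)
\]
for every $M$ that inverts $\W$. Taking $M=P$ and $M=Q$ shows that $P\simeq Q$.

The transition maps of the diagram $i\mapsto R_i$ are equivalences, because $L$ inverts the arrows of $\I^\op$. By Lemma \ref{lem:recognition} and \ax{0-Flt}, each coprojection $R_i\to Q$ is then an equivalence. Thus $P\simeq\D(Li,L-)$ for any $i\colon\I$.

\smallskip\noindent{\bf Conclusion.}
By $(i)$, $L$ preserves the bilimit of $Y$, and hence so does $P$. Now $PY\simeq\colim_iHi$ by the Yoneda lemma. So we have an equivalence
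\[
\colim_i\,[\C,\Cat](K,Hi)=PK\longrightarrow[\C,\Cat](K,PY)\simeq[\C,\Cat]\bigl(K,\colim_iHi\bigr).
\]
At each stage $i$ it is composition with the coprojection of $Hi$, so it is the canonical comparison functor.
\end{proof}

\begin{remark}
Finite weights satisfy $(iii)$ by Theorem \ref{thm:commute}, so we recover the exactness theorem of \cite{BPS21}. Other weights satisfy it as well, such as those for Eilenberg--Moore objects and for cotensors with infinite, finitely presented categories, since in $\Cat$ these bilimits are built from finite products, inserters and equifiers. They are preserved by flat localizations even when $\B$ lacks the bilimits used in that construction.
\end{remark}

\section{Comparison with Bicategories of Fractions}\label{sec:compare}

\subsection{A converse to the exactness theorem}

\begin{proposition}\label{prop:ore}
The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
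\item $L$ is a localization by right fractions at some family of arrows;
\item $\Wb$ satisfies right fractions and $L$ is a localization at $\Wb$;
\item $L$ is flat, and \ax{0-Frc}$(\Wb)$ holds for all $w\in\Wb$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary \ref{coro:fractionsflat}, $(ii)$ implies $(iii)$, and it trivially implies $(i)$. Each of $(i)$ and $(iii)$ makes $L$ flat. We show that each of them also implies
\begin{itemize}
\item[$(*)$] for every $\varphi\colon LA\to LY$ there are $v\in\Wb$ and $f$ with $\varphi\,Lv\cong Lf$.
\end{itemize}
Under $(i)$, this is \ax{0-Lft}, with $\Den$ the given family of arrows.

Under $(iii)$, let $R'Y$ be the full subcategory of $R_AY$ on those $\varphi$ for which such $v$ and $f$ exist. This defines a sub-2-functor $R'$ of $R_A$, closed under isomorphisms and containing $1_{LA}$. By fullness, $R'$ inverts $\W_2$, and $R'w$ is fully faithful for $w\in\W_1$. To see that $R'w$ is essentially surjective, let $\varphi\,Lv\cong Lf$ and write $\varphi\cong(Lw)\psi$. Choose $v'\in\Wb$ and $h$ with $fv'\cong wh$. Then $\psi\,L(vv')\cong Lh$, so $\psi$ lies in $R'$. Thus $R'$ inverts $\W$. By Lemma \ref{lem:universal} there is an arrow $R_A\to R'$ whose composite with the inclusion is isomorphic to the identity. Hence $R'=R_A$, which is $(*)$.

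It remains to deduce $(ii)$ from flatness and $(*)$. Let $u$ be a cover and $s$ a section of $Lu$. Write $s\,Lv\cong Lh$ with $v\in\Wb$. Then $L(uh)\cong Lv$, so $uh\in\Wb$. By Theorem \ref{thm:flat}, $(\Wb,\W_2)$ satisfies fractions relative to the covers. Replacing each cover $u$ by $uh$, we see that it satisfies fractions relative to $\Wb$. By Remark \ref{rem:pronk}, $\Wb$ satisfies right fractions.

By \ax{Inv}$(\Wb)$, a pseudo-functor that inverts $\Wb$ inverts $\W_2$, and hence $\W$. Conversely, one that inverts $\W$ factors through $L$, and so inverts $\Wb$. The two universal properties therefore coincide.
\end{proof}

\begin{theorem}[Exact Localizations]\label{thm:converse}
Let $L\colon\B\to\D$ be the localization at any $\W=(\W_1,\W_2)$.
\begin{enumerate}[label=$\arabic*.$]
\item If $\B$ has bipullbacks, then $L$ is flat if and only if $\Wb$ satisfies right fractions and $L$ is a localization at $\Wb$.
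\item If $\B$ is finitely complete, these conditions hold if and only if $L$ is exact. In that case $\D$ is finitely complete, and a pseudo-functor $M\colon\D\to\E$ is exact if and only if $ML$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L$ is flat, it preserves bipullbacks. Equivalences are stable under bipullback, and hence so is $\Wb$. This gives \ax{0-Frc}$(\Wb)$, and item 1 follows from Proposition \ref{prop:ore}.

Suppose that $\B$ is finitely complete. $L$ is exact if and only if each $\D(D,L-)$ is, and by Proposition \ref{prop:flat} this means that $L$ is flat. Assume that it is. Then Lemma \ref{lem:lifting} applies with $\Den=\Wb$.

Given $\varphi,\psi\colon LA\to LB$, two applications of \ax{0-Lft} give $u\in\Wb$ with $\varphi\,Lu\cong Lf$ and $\psi\,Lu\cong Lg$. Given also two 2-cells $\varphi\Rightarrow\psi$, two applications of \ax{1-Lft} let us choose $u$ so that the induced 2-cells $Lf\Rightarrow Lg$ lie in the image of $L$. Since $Lu$ is an equivalence, every diagram in $\D$ for an inserter or an equifier is equivalent to the image of one in $\B$. The same is trivially true for finite products.

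As $L$ is exact, $\D$ has these three kinds of bilimit, and each of them is equivalent to the image of a bilimit of $\B$. So $\D$ is finitely complete, and $M$ is exact if $ML$ is. The converse is clear.
\end{proof}

\subsection{Two flat localizations without fractions}
The hypothesis on $\B$ in item 1 of Theorem \ref{thm:converse} cannot be dropped. The first example shows that covers cannot be replaced by arrows of $\Wb$ in Theorem \ref{thm:flat}. The second shows that the family $\W_2$ gives flat localizations that cannot be obtained otherwise.

\begin{example}[A Flat Localization that is not by Fractions]\label{ex:one}
Let $\mathbf R$ be the category generated by $i\colon a\to b$ and $r\colon b\to a$ with $ri=1$, and put $e=ir$. Let $\B$ be the subcategory of $\mathbf R\times\N^\op$ with objects $A=(a,0)$ and $B_n=(b,n)$ for $n\geq0$. Its arrows, named after their first coordinate, are $1_A$ and
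\[
i\colon A\to B_0,\qquad r_m\colon B_m\to A,\qquad 1_{m,n}\colon B_m\to B_n,\qquad e_{m,n}\colon B_m\to B_n ,
\]
where $1_{m,n}$ is present for $m\ge n$, and $e_{m,n}$ is present when $m>n$ or $m=n=0$. The only non-identity idempotent is $e_{0,0}$, and it splits. Regard $\B$ as a locally discrete 2-category, and let $\W_1=\{1_{n+1,n}\}_{n\geq0}$ and $\W_2=\emptyset$.

The arrows $1_{m,n}$ and $r_m=r_0\,1_{m,0}$ are covers. Let $w=1_{n+1,n}$. For $f\colon B_m\to B_n$, the composite $f\,1_{m+2,m}$ factors through $w$. The only other case of \ax{0-Frc} is $f=i$, for which $i\,r_2=1_{1,0}\,e_{2,1}$. The remaining axioms hold because $w$ is a monomorphism. So $L$ is flat by Theorem \ref{thm:flat}.

The projection to $\mathbf R$ inverts $\W$, and hence $\Wb$. So the only arrow of $\Wb$ with codomain $A$ is $1_A$. There is no arrow $A\to B_1$, so \ax{0-Frc}$(\Wb)$ fails for $w=1_{1,0}$ and $f=i$. By Proposition \ref{prop:ore}, $L$ is not a localization by right fractions at any family of arrows.
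\end{example}

\begin{example}[A Flat Localization that Needs 2-cells]\label{ex:two}
Let $\mathbf F$ be the category of the sets $[k]=\{0,\dots,k\}$ and all functions. Let $\mathcal M$ be the one-object 2-category with two arrows $1$ and $c=cc$, and a single non-identity 2-cell $c\Rightarrow1$. Let $\B$ be the following locally full sub-2-category of $\mathbf F\times\mathcal M\times\N^\op$. Its objects are $A_n=([n],n)$ and $B_n=([n+1],n)$, both said to have \emph{level} $n$. An arrow from level $m$ to level $n\le m$ is a pair $(p,x)$, where $p$ is any function and $x\in\{1,c\}$, subject to $x=1$ if $m\le n+1$. Let $\W_1$ consist of the arrows $w_n=(\mathrm{id},1)\colon A_{n+1}\to B_n$, and let $\W_2$ consist of all 2-cells.

A surjection $[n+1]\to[n]$ gives a split epimorphism $B_n\to A_n$. Composing these with the $w_n$, we obtain a cover $(p,1)\colon A_{m+3}\to X$ for each object $X$ of level $m$. The arrow $u_X=(p,c)$ is then a cover too, because $L$ inverts the 2-cell $(p,c)\Rightarrow(p,1)$. For every $f\colon X\to B_n$, the arrow $fu_X$ factors through $w_n$. Composition with $w_n$ is fully faithful on hom-categories. Whiskering any 2-cell with $u_X$ gives an identity. Thus the four axioms hold relative to the covers, and $L$ is flat.

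The projection to $\mathbf F$ inverts $\W$, so $p$ is bijective for every $(p,x)\in\Wb$. The levels of such an arrow differ by at most one, and so $x=1$. Hence the projection to $\mathcal M$ inverts $\Wb$, although it does not invert $\W_2$. If $L$ were a localization at a family of arrows, that family would be contained in $\Wb$. The projection to $\mathcal M$ would then factor through $L$ and invert $\W_2$, a contradiction.
\end{example}

\subsection{On the undecidability of flatness}
Pronk's axioms can be checked mechanically on a finite category, whereas the definition of a cover refers to the localization. The next result shows that some such difference is unavoidable.

\begin{proposition}\label{prop:undecidable}
There is no algorithm that decides, given a finite category with four objects and a set $\W_1$ of two of its arrows, whether the localization at $\W_1$ is flat.
\end{proposition}
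\begin{proof}
Fix a finitely presented group $\Gamma$ with unsolvable word problem, which exists by the Novikov--Boone theorem \cite[Ch.~12]{Rot95}. For a word $g$, let $M_g$ be the monoid obtained from $\Gamma$ by adjoining a zero element $0$ and generators $a,b$, subject to
\[
ab=1,\qquad agb=0 .
\]
Introducing new generators for the prefixes of the words in the relations, we can compute another finite presentation of $M_g$ of the following form. Its set $\Sigma$ of generating symbols contains $b$, $0$, and a symbol $1$ that stands for the unit. Its relations all have the form $xy=x'y'$ with $x,y,x',y'\in\Sigma$, and they include $x1=1x$ and $0x=x0=00$ for all $x\in\Sigma$.

Let $\B_g$ be the category with a zero object $Z$ and three further objects $X_0,X_1,X_2$, where
\[
\B_g(X_0,X_1)=\B_g(X_1,X_2)=\Sigma,\qquad\B_g(X_0,X_2)=(\Sigma\times\Sigma)/{\sim}.
\]
Here $\sim$ is the equivalence relation generated by the listed relations, and the composite $xy$ is the class of $(x,y)$. The zero arrows in these three sets are $0$ and the class of $(0,0)$. All other arrows are identities or zero arrows. Composition is associative, since every composable triple contains an identity or a zero arrow. Let $\W_1$ consist of the two arrows labelled $1$.

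Identify the objects $LX_k$ along $\W_1$. By the relation $x1=1x$, the two arrows labelled $x$ give isomorphic endomorphisms of $LX_1$. We obtain a homomorphism from $M_g$ to the monoid of isomorphism classes in $\D(LX_1,LX_1)$. We claim that $L$ is flat if and only if $g=1$ in $\Gamma$.

If $g=1$, then $1=0$ in $M_g$. So $1_{LX_1}$ factors through $LZ$ up to isomorphism, and all arrows out of $Z$ are covers. As $Z$ is initial, these arrows satisfy every instance of the axioms. Hence $L$ is flat by Theorem \ref{thm:flat}.

If $g\ne1$, let $M_g$ act on the pointed set $E=(\Gamma\times\N)\sqcup\{*\}$ as follows. The group $\Gamma$ acts by left multiplication on the first coordinate, and $0$ acts as the constant map $*$. The generator $b$ acts by an injection of $\Gamma\times\N$ into $\{1\}\times\N$. The generator $a$ acts as the inverse of $b$ on the image of $b$, and sends everything else to $*$. Both relations hold, because $g$ moves $\{1\}\times\N$ off itself. Since $b$ is injective and not surjective, its powers act differently.

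This action gives a functor from $\B_g$ to sets, with $X_k\mapsto E$ and $Z\mapsto\{*\}$, that inverts $\W_1$. It factors through $L$ up to equivalence, so the powers of $b$ are pairwise non-isomorphic in $\D(LX_1,LX_1)$. If $L$ were flat, \ax{0-El} would express any finite number of them as $(Lf_k)s$, up to isomorphism, with a single $s$. This is impossible because $\B_g$ is finite. The claim follows, and a test for flatness would solve the word problem in $\Gamma$.
\end{proof}

\begin{thebibliography}{JMMV17}
\bibitem[B\'en89]{Ben89} J. B\'enabou, \emph{Some remarks on 2-categorical algebra (Part I)}, Bull. Soc. Math. Belg. 41 (1989).
\bibitem[BPS21]{BPS21} P. Bustillo Vazquez, D. Pronk and M. Szyld, \emph{The three F's for bicategories I: Localization by fractions is exact}, arXiv:2112.00205.
\bibitem[CKL23]{CKL23} D. Carranza, C. Kapulkin and Z. Lindsey, \emph{Calculus of fractions for quasicategories}, arXiv:2306.02218.
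\bibitem[DDS16]{DDS16} M. E. Descotte, E. J. Dubuc and M. Szyld, \emph{A construction of certain weak colimits and an exactness property of the 2-category of categories}, arXiv:1610.02453.
\bibitem[DDS18]{DDS18} M. E. Descotte, E. J. Dubuc and M. Szyld, \emph{Sigma limits in 2-categories and flat pseudofunctors}, Adv. Math. 333 (2018); arXiv:1610.09429.
\bibitem[DLO22]{DLO22} I. Di Liberti and A. Osmond, \emph{Bi-accessible and bipresentable 2-categories}, arXiv:2203.07046.
\bibitem[DS06]{DS06} E. J. Dubuc and R. Street, \emph{A construction of 2-filtered bicolimits of categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 47 (2006).
\bibitem[GZ67]{GZ67} P. Gabriel and M. Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.
\bibitem[JMMV17]{JMMV17} P.-A. Jacqmin, S. Mantovani, G. Metere and E. M. Vitale, \emph{Bipullbacks of fractions and the snail lemma}, arXiv:1707.00873.
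\bibitem[Kel82]{Kel82} G. M. Kelly, \emph{Structures defined by finite limits in the enriched context, I}, Cah. Topol. G\'eom. Diff\'er. 23 (1982).
\bibitem[Lac02]{Lac02} S. Lack, \emph{A Quillen model structure for 2-categories}, $K$-Theory 26 (2002).
\bibitem[MM92]{MM92} S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.
\bibitem[Pro96]{Pro96} D. Pronk, \emph{Etendues and stacks as bicategories of fractions}, Compositio Math. 102 (1996).
\bibitem[PS21]{PS21} D. Pronk and L. Scull, \emph{Bicategories of fractions revisited: towards small homs and canonical 2-cells}, arXiv:1908.01215.
\bibitem[Rot95]{Rot95} J. J. Rotman, \emph{An Introduction to the Theory of Groups}, 4th ed., Springer, 1995.
\bibitem[Ste75]{Ste75} B. Stenstr\"om, \emph{Rings of Quotients}, Springer, 1975.
\bibitem[Str80]{Str80} R. Street, \emph{Fibrations in bicategories}, Cah. Topol. G\'eom. Diff\'er. 21 (1980); correction, ibid. 28 (1987).
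\bibitem[Tom14]{Tom14} M. Tommasini, \emph{Weak fiber products in bicategories of fractions}, arXiv:1412.3295.
\bibitem[Vit10]{Vit10} E. M. Vitale, \emph{Bipullbacks and calculus of fractions}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 51 (2010).
\end{thebibliography}

\end{document}
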